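# Syzygies of continuously generated line bundles

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $X$ be a smooth complex projective variety of dimension $n\ge 2$, and $A$ an ample line bundle on $X$. Mukai's conjecture predicts that $K_X\otimes A^m$ has property $(N_p)$ for $m\ge n+2+p$. Recall that $(N_0)$ means normal generation, $(N_1)$ that moreover the ideal of $X$ is generated by quadrics, $(N_2)$ that the relations between these quadrics are generated by linear ones, and so on. The conjecture was proved for $A$ very ample in [E-L1], and the globally generated case is the subject of [B-L]. Counterexamples to the general statement have been announced [C], so the problem is to decide which polarizations with base points satisfy it.

On an irregular variety there is a natural substitute for global generation, due to Pareschi and Popa [P-P1]. A line bundle $L$ is *continuously generated* if no point of $X$ is a base point of the general twist $L\otimes\alpha$, where $\alpha$ runs through $\mathrm{Pic}^0(X)$, or through a given connected subgroup of it. The basic example is a principal polarization on an abelian variety; in that case $L^{p+3}$ has property $(N_p)$ [P2].

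In general $L^2$ is globally generated, and one can apply to it the regularity arguments of [M], [G-P] and [HSS]. Under the hypothesis below they give $(N_p)$ for $L^m$ when $m$ is about $2n+2p$. We will remove the factor $2$ in front of $n$:

**Theorem.–** *Let $L$ be an ample, continuously generated line bundle on a projective variety of dimension $n\ge2$. Assume that $H^i(L^k\otimes\alpha)=0$ for $i>0$, $k\ge1$ and $\alpha$ general. Then:*

a) *$L^m$ is normally generated for $m\ge n+2$;*

b) *the ring $\bigoplus_h H^0(L^{mh})$ is Koszul for $m\ge n+3$;*

c) *for $p\ge1$, $L^m$ has property $(N_p)$ for $m\ge n+1+2p$.*

**Corollary.–** *Let $X$ be a smooth projective variety of dimension $n\ge2$ whose Albanese map is finite.*

1) *The conclusions of the Theorem hold for $L=K_X\otimes A$, for every ample line bundle $A$.*

2) *Assume that the Albanese image of $X$ is of general type, or that $\mathrm{Alb}(X)$ is simple and $X$ is not an abelian variety. Then they hold for $L=K_X$. In particular Mukai's conjecture holds for $A=K_X$ and $p\le2$.*

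For $p\ge3$ our bound falls short of Mukai's, and we do not prove the conjecture for an arbitrary polarization $A$.

The main point is a version of the Castelnuovo–Mumford lemma for continuously generated line bundles (§2), whose numerical hypotheses turn out to be optimal. After some preliminaries (§1), we prove it by writing a section as a sum of products of general twisted sections. We then exchange one factor so that the twists cancel. There are enough ways of making this exchange to form an exact Koszul complex. The Theorem follows in §3. The last section contains the proof of the Corollary and some examples.

## 1. Continuous regularity

(1.1) We fix a complex projective variety $X$ of dimension $n\ge2$ and a connected algebraic subgroup $T$ of $\mathrm{Pic}(X)$. We write tensor products with line bundles by juxtaposition. The group $T$ is divisible, so a homomorphism $T^a\to T^r$ given by an integral matrix of rank $r$ is surjective.

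Throughout §§1–3, $L$ is a line bundle on $X$ which is *continuously generated* with respect to $T$. This means that for each $x\in X$, the set of $\alpha\in T$ such that $L\alpha$ has a section not vanishing at $x$ is dense in $T$.

**Lemma 1.2.–** *There is a non-empty open subset $W\subset T^{n+1}$ such that, for $(\beta_0,\dots,\beta_n)\in W$, there exist sections $s_i\in H^0(L\beta_i)$ with no common zero.*

*Proof* : Let $U\subset T$ be the open subset where $h^0(L\beta)$ is minimal. The spaces $H^0(L\beta)$, for $\beta\in U$, are the fibres of a vector bundle $V\to U$. For each $x\in X$, the pairs $(\beta,s)$ with $s(x)\ne0$ form a non-empty open subset of the irreducible variety $V$.

We can therefore choose $(\beta_0,s_0),\dots,(\beta_n,s_n)$ successively, so that $s_i$ does not vanish identically on any component of the common zero locus of $s_0,\dots,s_{i-1}$. These $n+1$ sections have no common zero. Since $X$ is projective, this condition defines an open subset of $V^{n+1}$. We take for $W$ its image in $U^{n+1}$. ∎

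(1.3) Let $s_0,\dots,s_n$ be as in the lemma. For $I\subset\{0,\dots,n\}$ put $\beta_I=\prod_{i\in I}\beta_i$. The Koszul complex of $(s_0,\dots,s_n)$ is a bounded exact complex of vector bundles, so it remains exact after tensor product with any coherent sheaf $G$. We obtain an exact sequence
$$0\to C_{n+1}\to\dots\to C_1\to G\to0\ ,\qquad C_p=\bigoplus_{|I|=p}GL^{-p}\beta_I^{-1}\ .$$
Breaking it into short exact sequences gives:

(a) if $H^{p-1}(C_p)=0$ for all $p\ge2$, then $H^0(G)=\sum_i s_i\,H^0(GL^{-1}\beta_i^{-1})$;

(b) if $q>0$ and $H^{q+p-1}(C_p)=0$ for all $p\ge1$, then $H^q(G)=0$.

(1.4) We will say that a coherent sheaf $F$ is *regular* if
$$H^i(FL^{-i}\alpha)=0\qquad\text{for all } i>0 \text{ and }\alpha\text{ general in }T\ ,$$
and *$r$-regular* if $FL^r$ is regular. For a globally generated polarization this notion is due to Mustopa [Mu].

**Lemma 1.5.–** *Let $F$ be a regular sheaf, and $\gamma$ any element of $T$.*

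(i) *We have $H^q(FL^{1-q}\gamma)=0$ for $q>0$. In particular $FL^k$ is regular for all $k\ge0$.*

(ii) *Let $a\ge0$, and let $\Omega$ be a non-empty open subset of $T^a$. Then $H^0(FL^a\gamma)$ is spanned by the products $t_0\cdots t_{a-1}\,u$, with*
$$(\alpha_0,\dots,\alpha_{a-1})\in\Omega\ ,\qquad t_j\in H^0(L\alpha_j)\ ,\qquad u\in H^0\bigl(F\gamma\,(\alpha_0\cdots\alpha_{a-1})^{-1}\bigr)\ .$$

*Proof* : Take $(\beta_0,\dots,\beta_n)$ general in $W$. Then $\gamma\beta_I^{-1}$ is general in $T$ for each $I\neq\varnothing$. Thus (i) follows from (1.3 b) applied to $G=FL^{1-q}\gamma$.

We prove (ii) by induction on $a$, the case $a=0$ being trivial. The projection of $\Omega$ to the first factor is open, so we may assume that it contains all the $\beta_i$. Since $FL^{a-1}$ is regular, (1.3 a) gives
$$H^0(FL^a\gamma)=\sum_i s_i\,H^0(FL^{a-1}\gamma\beta_i^{-1})\ .$$
We apply the induction hypothesis to the $i$-th term, using the fibre of $\Omega$ above $\beta_i$ as open subset of $T^{a-1}$. ∎

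## 2. The multiplication map

**Proposition 2.1.–** *Let $F$ be a regular sheaf, and $a\ge n+1$. For all $\gamma,\delta$ in $T$, the multiplication map*
$$H^0(L^a\delta)\otimes H^0(FL\gamma)\longrightarrow H^0(FL^{a+1}\gamma\delta)$$
*is surjective.*

On an abelian variety, the use of products of twisted sections to span a space of sections is classical: see [M], and also [B], Lemma 1.7. Here we must arrange that $a$ of the twists have the prescribed product $\delta$, without the help of a theta group.

*Proof* : For $(\alpha_0,\dots,\alpha_{a-1})\in T^a$ we put
$$\sigma=\alpha_0\cdots\alpha_{a-1}\qquad\text{and}\qquad\beta_i=\delta\sigma^{-1}\alpha_i\quad(0\le i\le n)\ .$$
Thus replacing $\alpha_i$ by $\beta_i$ in the product $\sigma$ gives $\delta$. For $I\subset\{0,\dots,n\}$ we put $\varepsilon_I=\gamma\delta\sigma^{-1}\beta_I^{-1}$.

We claim that there is a non-empty open subset $\Omega\subset T^a$ on which:

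(∗) $(\beta_0,\dots,\beta_n)$ belongs to $W$;

(∗∗) $H^{|I|-1}(FL^{1-|I|}\varepsilon_I)=0$ for each $I$ with $|I|\ge2$.

Let $(e_j)$ be the standard basis of $\mathbf Z^a$, and $e=\sum e_j$. The vectors $e_i-e$ are linearly independent because $a\ge2$. Hence the map $(\alpha_j)\mapsto(\beta_i)$ from $T^a$ to $T^{n+1}$ is surjective (1.1), and (∗) holds on a non-empty open subset.

The exponent of $\alpha_j$ in $\varepsilon_I$ is $|I|-2$ if $j\in I$, and $|I|-1$ otherwise. Since $a\ge3$, at least one of these exponents is non-zero when $|I|\ge2$. So $\varepsilon_I:T^a\to T$ is surjective. As $F$ is regular, (∗∗) holds on a non-empty open subset. This proves the claim.

By Lemma 1.5 applied to the regular sheaf $FL$, the space $H^0(FL^{a+1}\gamma\delta)$ is spanned by the products $t_0\cdots t_{a-1}\,u$, with $(\alpha_j)\in\Omega$, $t_j\in H^0(L\alpha_j)$ and $u\in H^0(FL\gamma\delta\sigma^{-1})$. Let us fix such a product.

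By (∗) there are sections $s_i\in H^0(L\beta_i)$ with no common zero. By (∗∗) we can apply (1.3 a) to $G=FL\gamma\delta\sigma^{-1}$, and write
$$u=\sum_{i=0}^n s_iv_i\qquad\text{with}\qquad v_i\in H^0(F\gamma\alpha_i^{-1})\ .$$
Then
$$t_0\cdots t_{a-1}\,u=\sum_{i=0}^n\Bigl(s_i\prod_{j\ne i}t_j\Bigr)\cdot(t_iv_i)\ .$$
In each term the first factor is a section of $L^a\delta$, and the second one a section of $FL\gamma$. ∎

## 3. Proof of the Theorem

(3.1) We now assume that $L$ is ample, and that $H^i(L^k\alpha)=0$ for $i>0$, $k\ge1$ and $\alpha$ general in $T$. Then $\mathcal O_X$ is $(n+1)$-regular.

We fix $m\ge n+2$ and put $B=L^m$. For $h\ge1$ the sheaf $L^{mh-1}$ is regular, so Proposition 2.1 shows that
$$H^0(B)\otimes H^0(B^h)\longrightarrow H^0(B^{h+1})$$
is surjective. This proves a).

For a globally generated vector bundle $E$ we denote by $M_E$ the kernel of the evaluation map $H^0(E)\otimes\mathcal O_X\to E$.

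**Lemma 3.2.–** *Let $E$ be a $(-1)$-regular vector bundle. Then $E$ is globally generated, and $M_E$ is $(n+2)$-regular.*

*Proof* : By Proposition 2.1 the map
$$H^0(E)\otimes H^0(L^a\alpha)\longrightarrow H^0(EL^a\alpha)\tag{3.3}$$
is surjective for $a\ge n+1$ and all $\alpha\in T$. Since $EL^a$ is globally generated for $a$ large, so is $E$.

For $\alpha$ general and $1\le i\le n$, consider the exact sequence
$$0\to M_EL^{n+2-i}\alpha\to H^0(E)\otimes L^{n+2-i}\alpha\to EL^{n+2-i}\alpha\to0\ .$$
The middle term has no $H^i$. For $i\ge2$ the last term has no $H^{i-1}$, because $E$ is $(n+1)$-regular. For $i=1$ the map on global sections is (3.3) with $a=n+1$, which is surjective. In both cases the first term has no $H^i$. ∎

(3.4) *The Koszul property.* We use Lazarsfeld's construction, as in [P1]. Assume $m\ge n+3$, and put $R=\bigoplus_{h\ge0}H^0(B^h)$.

Define $E_0=B$ and $E_{k+1}=M_{E_k}B$. By Lemma 3.2 and induction, each $E_k$ is $(-1)$-regular and globally generated. Let $N_k$ be the graded $R$-module $\bigoplus_{h\ge0}H^0(E_kB^h)$. The surjectivity of (3.3) and the vanishing of $H^0(M_{E_k})$ give exact sequences
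$$0\to N_{k+1}(-1)\to H^0(E_k)\otimes R\to N_k\to0\ .$$
Since $R_{>0}=N_0(-1)$, these sequences combine into a linear free resolution of the $R$-module $\mathbf C$. This proves b).

**Lemma 3.5.–** *If $G$ is an $r$-regular vector bundle, $M_B\otimes G$ is $(r+2)$-regular.*

*Proof* : For $\alpha$ general and $i\ge1$, consider the exact sequence
$$0\to M_B\otimes GL^{r+2-i}\alpha\to H^0(B)\otimes GL^{r+2-i}\alpha\to GL^{m+r+2-i}\alpha\to0\ .$$
By Lemma 1.5 the middle term has no $H^i$, and for $i\ge2$ the last term has no $H^{i-1}$. For $i=1$ the map on global sections is surjective, by Proposition 2.1 applied to $F=GL^r$. ∎

(3.6) *Higher syzygies.* Let $p\ge1$ and $m\ge n+1+2p$. By Lemma 1.5 (i) we have $H^1(B^h)=0$ for $h\ge1$. According to the standard criterion ([E-L1], §1), $B$ has property $(N_p)$ if
$$H^1(M_B^{\otimes(q+1)}B^h)=0\qquad\text{for }0\le q\le p\text{ and }h\ge1\ .$$

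By Lemmas 3.2 and 3.5, $M_B^{\otimes q}$ is $(n+2q)$-regular for $q\ge1$; for $q=0$ it is $(n+1)$-regular. Therefore the bundle $F=M_B^{\otimes q}L^{mh-1}$ is regular for $0\le q\le p$ and $h\ge1$. In the exact sequence
$$0\to M_B^{\otimes(q+1)}B^h\to H^0(B)\otimes FL\to FL^{m+1}\to0\ ,$$
the map on global sections is surjective by Proposition 2.1, and $H^1(FL)=0$ by Lemma 1.5 (i). This gives the required vanishing, and completes the proof of the Theorem. ∎

## 4. Varieties with finite Albanese map

(4.1) Let $X$ be smooth, with finite Albanese map $f:X\to\mathrm{Alb}(X)$. We take $T=\mathrm{Pic}^0(X)$, which we identify with $\mathrm{Pic}^0(\mathrm{Alb}(X))$.

A coherent sheaf $E$ on $\mathrm{Alb}(X)$ is *M-regular* if, for each $i>0$, the locus
$$V^i(E)=\{\alpha\in T\ |\ H^i(E\alpha)\ne0\}$$
is empty or of codimension $>i$. Such a sheaf has the following two properties:

- for every non-empty open subset $U\subset T$, the map $\bigoplus_{\alpha\in U}H^0(E\alpha)\otimes\alpha^{-1}\to E$ is surjective ([P-P1], Prop. 2.13);
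- $E$ is ample ([D], §3).

It follows that *a line bundle on $X$ which is a quotient of $f^*E$, with $E$ M-regular, is ample and continuously generated.* Note that every line bundle $L$ is a quotient of $f^*f_*L$, since $f$ is finite.

(4.2) *Proof of the Corollary.* 1) Let $L=K_XA$. By the Kodaira vanishing theorem, $V^i(f_*L)$ is empty for $i>0$, so $L$ is ample and continuously generated. Writing $L^k=K_X\otimes AL^{k-1}$, the same theorem gives $H^i(L^k\alpha)=0$ for $i>0$ and $k\ge1$.

2) If $f(X)$ is of general type, that is, not fibred by translates of a non-zero abelian subvariety, the sheaf $f_*K_X$ is M-regular ([P-P2], §5, based on [E-L2]).

Suppose now that $\mathrm{Alb}(X)$ is simple and that $X$ is not abelian. A proper subvariety of $\mathrm{Alb}(X)$ is of general type, so we may assume that $f$ is surjective. It is then flat, of degree $\ge2$, and $f_*K_X=\mathcal O\oplus E$, where $E$ is the kernel of the trace map.

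For $i>0$ the locus $V^i(f_*K_X)$ is a finite union of translates of proper abelian subvarieties of $T$ ([G-L1], [G-L2]), hence is finite. Moreover $V^n(E)$ is empty by Serre duality. Thus $E$ is M-regular, as observed in [D].

Let us check that $f^*E\to K_X$ is surjective. Let $x\in X$, and let $\Lambda$ be the algebra of the fibre of $f$ through $x$. The fibre of $f_*K_X$ at $f(x)$ is $\Lambda^*$, and that of $E$ consists of the linear forms which vanish on $1$. Evaluation at $x$ is the restriction to the socle of the local factor $\Lambda_x$. This socle is a line, distinct from $\mathbf C\cdot1$ because $\dim\Lambda\ge2$. Our assertion follows.

In both cases $K_X$ is ample and continuously generated by (4.1). For $i>0$ and $\alpha$ general, the space $H^i(K_X^k\alpha)$ vanishes by [G-L1] when $k=1$, and by Kodaira vanishing when $k\ge2$. So the Theorem applies.

Finally, Mukai's conjecture for $A=K_X$ asks that $K_X^m$ have property $(N_p)$ for $m\ge n+3+p$. Our bounds for $p=0,1,2$ are $n+2$, $n+3$ and $n+5$. ∎

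(4.3) *Remarks.–* 1) In case 2) of the Corollary, $K_X$ may well have base points. Let $Y$ be a product of $n$ hyperelliptic curves, and $D$ the sum of the pull backs of one Weierstrass point from each factor. Let $\pi:X\to Y$ be the double covering defined by $\mathcal O_Y(D)$ and a general divisor in $|2D|$. Then
$$H^0(K_X)=\pi^*H^0(K_Y(D))\oplus z\,\pi^*H^0(K_Y)\ ,$$
where $z$ is an equation of the ramification divisor. Since $D$ is a fixed divisor of $|K_Y(D)|$, the ramification points above $D$ are base points of $K_X$.

2) Proposition 2.1 is optimal. Let $X$ be the $n$-th symmetric power of an elliptic curve $C$. A line bundle $N$ on $C$ defines a line bundle $N^{(n)}$ on $X$, whose cohomology is the $n$-th graded symmetric power of $H^*(C,N)$. Take for $T$ the group of the $N^{(n)}$ with $\deg N=0$, and $L=N^{(n)}$ with $\deg N=1$.

The twists of $L$ correspond to the divisors $c+C^{(n-1)}$, for $c\in C$, so $L$ is continuously generated. The sheaf $F=L$ is regular, because $\Lambda^nH^1(C,N)=0$ for $-n<\deg N<0$.

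Let $N_1,N_2$ have degrees $a,b\ge1$. The image of
$$H^0(N_1^{(n)})\otimes H^0(N_2^{(n)})\longrightarrow\mathrm{Sym}^nH^0(N_1N_2)$$
is spanned by the powers $(st)^n$, with $s\in H^0(N_1)$ and $t\in H^0(N_2)$. The products $st$ fill a hypersurface in $|N_1N_2|$. It is a linear projection of the Segre variety $\mathbf P^{a-1}\times\mathbf P^{b-1}$, so its degree is at most $\binom{a+b-2}{a-1}$. Hence the map is not surjective when $n\ge\binom{a+b-2}{a-1}$.

Taking $b=2$ shows that the condition $a\ge n+1$ is necessary. Taking $b=1$ shows that $FL$ cannot be replaced by $F$, however large $a$ is.

3) In the generality of the Theorem, the bound in a) can be lowered by at most one. Indeed, let $X$ be a double covering of $\mathbf P^n$ branched along a smooth hypersurface of degree $2n+2$, let $L$ be the pull back of $\mathcal O(1)$, and take $T$ trivial. The hypotheses hold, but $L^n$ is not very ample. We do not know whether there is a bound independent of $n$ in the situation of the Corollary.
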